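# Short proofs of Schick's Bochner and Hodge–de Rham theorems for L²-cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schick proved two main theorems about L²-harmonic forms on manifolds with boundary and bounded geometry. The first is a vanishing theorem that needs nonnegative curvature only on arbitrarily large balls. The second is a Hodge–de Rham theorem. His proofs rest on a theory of uniformly elliptic boundary value problems, and we prove both theorems without it. The first follows from one integration by parts and a weak limit, and does not need bounded geometry. The second follows from one telescoping identity, used twice. We also show that the integration map in the second theorem needs a condition missing from the original statement.

## 1. Results

Let $(M,g)$ be a smooth Riemannian $m$-manifold with $\partial M=M_1\sqcup M_2$. Each $M_i$ is a possibly empty union of boundary components, and $\nu$ is the inward unit normal. No orientation is needed.

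For open $U\subset M$, let $\Omega^p(U)$ be the space of smooth $p$-forms on $U$ **whose pullback to $U\cap M_1$ vanishes**. Put

$$\mathcal H^p(g)=\{h\in\Omega^p(M)\cap L^2:\ dh=0,\ d^*h=0,\ \iota_\nu h=0\text{ on }M_2\}.$$

For complete $M$ this is the space $\mathcal H^p(M,M_1)$ of [S].

Write $\Delta=\nabla^*\nabla+\mathcal R_p$ on $p$-forms, so that $\mathcal R_1=\mathrm{Ric}$. Principal curvatures of the boundary are signed to be positive for a Euclidean ball. For $a\ge0$, say that **Boch$(a)$** holds at $x$ if:

- $\mathcal R_p\ge-a$ at $x$;
- when $x\in M_1$, every sum of $m-p$ of the principal curvatures is at least $-a$;
- when $x\in M_2$, every sum of $p$ of the principal curvatures is at least $-a$.

In the notation of [S], Boch$(0)$ means $\mathcal R^W_p\le0$, together with $\mathcal S_p\le0$ on $M_1$ and $\mathcal S_{m-p}\le0$ on $M_2$.

**Theorem A.** *Let $M$ be connected and noncompact. Suppose that a group $\Gamma$ of isometries of $g$ preserves $M_1$ and acts cocompactly. Let $g_1$ be a smooth metric, bilipschitz to $g$, that satisfies Boch$(0)$ on a set $X$ containing balls of arbitrarily large radius. Then $\mathcal H^p(g)=\mathcal H^p(g_1)=0$.*

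The cases $M_1=\partial M$ and $M_1=\emptyset$ give the strong Bochner theorem of [S, §6]. For $p=1$ and $M_1=\partial M$, the hypothesis is nonnegative Ricci and mean curvature on $X$. This gives [S, Theorem 1.2].

Following [S], a smooth triangulation $K$ of $M$ is **$g$-bounded** if:

- its $m$-simplices have volumes bounded below by a positive constant, and diameters bounded above;
- its barycentric coordinates satisfy $|d\varphi_v|\le c$ for a constant $c$.

Let $K_1$ be the subcomplex that triangulates $M_1$. Let $H^p_{(2)}(K,K_1)=\ker\delta/\overline{\operatorname{im}\delta}$ be the reduced cohomology of the $\ell^2$-cochains vanishing on $K_1$. The integration map is $A\omega(\sigma)=\int_\sigma\omega$.

**Theorem B.** *Let $M$ have bounded geometry and let $K$ be $g$-bounded.*

*(a) There is a bounded isomorphism $\mathcal H^p(g)\to H^p_{(2)}(K,K_1)$. Its inverse sends a cocycle to the harmonic part of its smooth Whitney form.*

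*(b) If the simplices of all dimensions have uniformly bounded volume, then $A$ maps $\mathcal H^p(g)$ into $\ell^2$ and induces this isomorphism.*

This is [S, Theorem 1.6], with one necessary correction. That theorem is stated for the map $A$, with no condition on the lower-dimensional simplices. Section 5 gives a $g$-bounded triangulation for which $Ah\notin\ell^2$, so that the map is not even defined. Part (a) proves the isomorphism under exactly the original hypotheses. The condition in (b) holds for every triangulation lifted from a compact manifold, and whenever the simplices are uniformly bilipschitz to standard ones.

### Previous work

Roe [R] proved a form of Theorem A for amenable coverings without boundary. Schick's proof, the only one I know in general, assumes that $g_1$ has bounded geometry. It uses uniform Sobolev spaces, uniformly elliptic boundary problems, self-adjointness of $\Delta$, heat semigroup estimates, a pointwise estimate of Roe, and the integral kernel of the harmonic projection.

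Dodziuk [D1] proved the Hodge–de Rham theorem for $\partial M=\emptyset$. Schick reduces to that result by deforming the metric and doubling twice, using a Hodge decomposition in higher Sobolev spaces. An $L^p$ de Rham theorem is due to Gol'dshtein, Kuz'minov and Shvedov [GKS].

The simplest related proofs I know use the Čech–de Rham double complex; see Pansu [P] and Sequeira [Se]. They compare de Rham cohomology with the cohomology of a nerve, without treating harmonic forms, mixed boundary conditions or the map $A$. They also require covering sets with uniformly bilipschitz Euclidean models, which $g$-boundedness does not provide for the stars of $K$.

### What is new

For Theorem A we keep Schick's idea of translating a harmonic form into $X$, and we use the standard cutoff argument (compare [D2]). The new step is to take a weak limit of the *lengths* of the harmonic representatives. This replaces all the analysis listed above and removes the hypothesis of bounded geometry.

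For Theorem B we use Weil's staircase [We] and Whitney forms [Wh]; compare the collating formula in [BT, §9]. We allow domains to shrink, as in [P]. The new step is to use a single identity twice. On small cubes it gives uniformly bounded primitives on sets of arbitrary shape; compare Shartser's argument [Sh] for a fixed compact manifold. On the stars of $K$ it then gives the theorem. Dodziuk's theorem, doubling, changes of metric and higher Sobolev spaces are not needed.

No result of [S] is used. The outside inputs are local smoothness of weakly harmonic forms, the ordinary de Rham theorem, the coordinate description of bounded geometry, and the mean value inequality for scalar subsolutions. Theorem A uses only the first.

## 2. Two classical facts

**Harmonic representatives.** Let $\Omega_c^p\subset\Omega^p(M)$ be the compactly supported forms, and let $\mathcal E^p$ be the $L^2$-closure of $d\Omega_c^{p-1}$. Bilipschitz metrics have the same $\mathcal E^p$.

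Green's formula $\langle d\alpha,\beta\rangle=\langle\alpha,d^*\beta\rangle$ holds when $\alpha\in\Omega^*(M)$, $\iota_\nu\beta=0$ on $M_2$, and one of the two forms has compact support. Hence $\mathcal H^p\perp\mathcal E^p$.

We use Weyl's lemma up to the boundary, a local and purely qualitative statement (see [Mo, Ch. 7] or [T, Ch. 5, §9]):

> If an $L^2$ form is orthogonal to $d\Omega_c^{p-1}$, and to $d^*\beta$ for every smooth compactly supported $\beta$ with $\iota_\nu\beta=0$ on $M_2$, then it is smooth up to the boundary and belongs to $\mathcal H^p$.

Let $P$ be the orthogonal projection onto $(\mathcal E^p)^\perp$. By Green's formula, closed forms in $\Omega^p(M)$ and elements of $\mathcal E^p$ are orthogonal to all these $d^*\beta$. So every closed $\omega\in\Omega^p(M)\cap L^2$ satisfies

$$P\omega\in\mathcal H^p,\qquad \omega-P\omega\in\mathcal E^p,\qquad \|P\omega\|_2\le\|\omega\|_2. \tag{1}$$

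**Bochner's inequalities.** If $h\in\mathcal H^p$, then wherever Boch$(a)$ holds,

$$\tfrac12\operatorname{div}\nabla|h|^2\ge|\nabla h|^2-a|h|^2,\qquad \tfrac12\partial_\nu|h|^2\ge-a|h|^2\ \text{ on }\partial M. \tag{2}$$

The first inequality is the Weitzenböck formula.

For the second, use Fermi coordinates $g=dt^2+g_t$ and write $h=\alpha_t+dt\wedge\beta_t$. On $M_2$ we have $\beta_0=0$, so $dh=0$ gives $\partial_t\alpha_t=0$ at $t=0$. Only the variation of $g_t$ therefore contributes to $\partial_t|h|^2$. In a principal frame with curvatures $\lambda_r$,

$$\tfrac12\partial_\nu|h|^2=\sum_{|I|=p}\Big(\sum_{r\in I}\lambda_r\Big)h_I^2 .$$

On $M_1$, apply this to $*h$, using a local orientation.

## 3. Proof of Theorem A

Cocompactness makes $g$ complete. Since $M$ is noncompact, it contains infinitely many disjoint translates of a ball, so it has infinite volume. Balls and norms refer to $g$ unless stated otherwise, and constants $C$ do not depend on $n$.

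Fix $o\in M$. Every point is within bounded distance of the orbit $\Gamma o$, so there are $\gamma_n\in\Gamma$ with $\gamma_nB(o,3n)\subset X$. The metrics $\tilde g_n=\gamma_n^*g_1$ are uniformly bilipschitz to $g$, and $\tilde g_n$ satisfies Boch$(0)$ on $B(o,3n)$.

Let $h\in\mathcal H^p(g)$. By (1) for $\tilde g_n$, there is $h_n\in\mathcal H^p(\tilde g_n)$ with $h_n-h\in\mathcal E^p$, and its length $u_n=|h_n|_{\tilde g_n}$ satisfies $\|u_n\|_2\le C$.

Choose a Lipschitz cutoff $\chi\ge0$ with compact support in $B(o,3n)$, equal to $1$ on $B(o,n)$, and with $|d\chi|\le1/n$. Multiply (2) by $\chi^2$ and integrate by parts in the metric $\tilde g_n$:

$$\int\chi^2|\nabla h_n|^2\le-\int\chi\,\langle d\chi,d|h_n|^2\rangle-\tfrac12\int_{\partial M}\chi^2\,\partial_\nu|h_n|^2\le2\int\chi\,|d\chi|\,|h_n|\,|\nabla h_n| .$$

Cauchy–Schwarz and Kato's inequality $|du_n|\le|\nabla h_n|$ give

$$\|du_n\|_{L^2(B(o,n))}\le C/n .$$

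A subsequence of $(u_n)$ converges weakly in $L^2(M)$. Its limit has zero differential, so it is constant. The volume is infinite, so the constant is $0$. Since $h\perp\mathcal E^p$, along this subsequence

$$\|h\|_2^2=\langle h,h_n\rangle\le C\int_M|h|\,u_n\longrightarrow0 .$$

Thus $\mathcal H^p(g)=0$. By (1), every element of $\mathcal H^p(g_1)$ now lies in $\mathcal E^p$. It is also $g_1$-orthogonal to $\mathcal E^p$, so it vanishes. ∎

## 4. Proof of Theorem B

### 4.1. Bounded geometry

Bounded geometry means bounds on the curvature, the second fundamental form and their derivatives, a uniform collar, and positive injectivity radii for $\partial M$ and for $M$ away from the boundary.

We use its coordinate description [S2]. Every point $x$ is the centre of a coordinate cube of fixed size in which $g_{ij}$, $g^{ij}$ and their derivatives are uniformly bounded. If the cube reaches $\partial M$, the coordinates are Fermi coordinates and the cube is cut off by $t\ge0$. Call these sets, and the smaller concentric ones, **boxes**.

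The following standard consequences come from these charts and from bump functions on a maximal separated set.

- There are $\Lambda\ge1$ and $\rho>0$ such that, for all $x$ and $r\le\rho$, some box lies between $B(x,r)$ and $B(x,\Lambda r)$.
- Balls of a given radius have volumes between two positive constants.
- For each $\varepsilon>0$ there is a smooth partition of unity with uniformly bounded gradients and compact supports of diameter less than $\varepsilon$. A ball of a given radius meets boundedly many of these supports.

Let $\chi_n$ be the partial sums of one such partition. If $\eta\in\Omega^{p-1}(M)$ and $\eta,d\eta\in L^2$, then $d(\chi_n\eta)\to d\eta$ by dominated convergence. Hence

$$\eta\in\Omega^{p-1}(M),\quad \eta,\,d\eta\in L^2\quad\Longrightarrow\quad d\eta\in\mathcal E^p. \tag{3}$$

A linear operator between spaces of forms is **controlled** if it is bounded by a uniform constant both in the $L^2$ norm and in the supremum norm.

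### 4.2. The telescoping identity

A **scaffold** over an open set $Y\subset M$ consists of a simplicial pair $(L,L_1)$, smooth functions $\psi_i:M\to[0,1]$ indexed by the vertices, and connected open sets $U^j_\sigma\subset M$. Here $0\le j\le m$, and $\sigma$ runs over the simplices of dimension at most $m+1$. We require the following, for some constant $C$.

- **(S1)** Each vertex lies in at most $C$ simplices, $|d\psi_i|\le C$, and $\sum\psi_i=1$ on $Y$. The supports are locally finite. Vertices whose supports have a common point span a simplex.
- **(S2)** The set $U^j_\sigma$ shrinks, not necessarily strictly, as $j$ or $\sigma$ grows. It contains $\bigcap_{i\in\sigma}\operatorname{supp}\psi_i$ and has volume between $1/C$ and $C$. It meets $M_1$ exactly when $\sigma\in L_1$.
- **(S3)** For $j<m$, a controlled operator $T$ sends each closed form of positive degree in $\Omega^*(U^j_\sigma)$ to a primitive in $\Omega^*(U^{j+1}_\sigma)$.

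A *$k$-cochain of level $j$* is an alternating family $\alpha(\sigma)\in\Omega^*(U^j_\sigma)$ indexed by ordered $k$-simplices. We restrict to higher levels without comment. Let $\delta$ be the Čech coboundary, and put $d'=(-1)^kd$ on $k$-cochains. Then $d'\delta=-\delta d'$. By (S2), a cochain of closed $0$-forms is the same thing as a real cochain of $(L,L_1)$.

Define a form in $\Omega^*(Y)$ by

$$W\alpha=\sum_{i_0,\dots,i_k}\psi_{i_0}\,d\psi_{i_1}\wedge\dots\wedge d\psi_{i_k}\wedge\alpha(i_0,\dots,i_k),$$

extending each term by zero. For a real cochain this is its smooth Whitney form. We have

$$dW\alpha=W\delta\alpha+Wd'\alpha. \tag{4}$$

To see this, expand $W\delta\alpha$. Since $\sum\psi_i=1$, the face omitting the first index contributes $\sum d\psi_{i_0}\wedge\dots\wedge d\psi_{i_k}\wedge\alpha(i_0,\dots,i_k)$. The other faces contribute nothing, since $\sum d\psi_i=0$. Now (4) is the Leibniz rule.

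Let $\omega\in\Omega^p(\bigcup_iU_i^0)$ be closed, and let $\omega_0$ be the $0$-cochain of its restrictions. A **staircase** for $\omega$ is a sequence of $k$-cochains $\eta_k$ of $(p-k-1)$-forms, of level $k+1$, such that

$$d'\eta_k=\omega_k,\qquad\text{where }\ \omega_{k+1}:=-\delta\eta_k\qquad(0\le k<p).$$

At each step $\delta\omega_k=0$, and therefore $d'\omega_{k+1}=\delta\omega_k=0$. So the **end** $\omega_p$ is a real cocycle of $(L,L_1)$. It also follows that the recursion $\eta_k=(-1)^kT\omega_k$ always produces a staircase. For this particular staircase put

$$Z\omega=\omega_p,\qquad H\omega=\sum_{k<p}W\eta_k .$$

Both depend linearly on $\omega$. By (4), $dW\eta_k=W\omega_k-W\omega_{k+1}$. Summing over $k$ gives

$$\boxed{\ \omega=WZ\omega+dH\omega\quad\text{on }Y.\ } \tag{5}$$

Induction on $k$ using (S3), together with the volume bounds, gives in either of the two norms

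$$\|\eta_k(\sigma)\|\le C\sum_{i\in\sigma}\|\omega\|_{U_i^0},\qquad |Z\omega(\sigma)|\le C\sum_{i\in\sigma}\|\omega\|_{U_i^0}. \tag{6}$$

Call a staircase *square integrable* if $\sum_{k,\sigma}\|\eta_k(\sigma)\|_2^2<\infty$.

**Lemma 1.** *The ends of two staircases for $\omega$ differ by $\delta b$, where $b$ is a real cochain of $(L,L_1)$. If both staircases are square integrable, one can take $b\in\ell^2$.*

*Proof.* We may assume $p\ge1$. The difference $(\xi_k)$ of the staircases satisfies $d'\xi_0=0$ and $d'\xi_{k+1}=-\delta\xi_k$. Put

$$\zeta_0=\xi_0,\qquad \zeta_{k+1}=\xi_{k+1}-(-1)^k\delta T\zeta_k\qquad(k\le p-2).$$

Inductively, $\delta\zeta_k=\delta\xi_k$ and $d'\zeta_{k+1}=-\delta\xi_k+\delta\zeta_k=0$, so the recursion makes sense. It preserves square integrability. Take $b=-\zeta_{p-1}$. ∎

In particular, $Zd\beta$ is a coboundary for $\beta\in\Omega^{p-1}$, because $d\beta$ has the staircase $(\beta,0,\dots,0)$, whose end is $0$.

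### 4.3. First use: primitives on sets of any shape

**Lemma 2.** *Let $Y$ be open with diameter at most $R$. Let $Y'$ be an open set containing the $s$-neighbourhood of $Y$, where $s>0$. For $1\le p\le m$ there is a controlled operator $d\Omega^{p-1}(Y')\to\Omega^{p-1}(Y)$ that sends each form to a primitive on $Y$. Its bound depends only on $M$, $R$ and $s$.*

*Proof.* We first find controlled primitives for closed forms $\alpha\in\Omega^q(Q)$, $q\ge1$, on a box $Q$. We may use Euclidean norms.

If $Q$ meets $M_1$, then $\alpha$ pulls back to zero on the face $t=0$, and we take

$$T\alpha(x',t)=\int_0^t(\iota_{\partial_t}\alpha)(x',\tau)\,d\tau .$$

This primitive is controlled and vanishes on that face.

Otherwise we average Poincaré's formula, as in [IL]. Let $Q_0\subset Q$ be a closed half-size copy of $Q$, and put

$$T\alpha(x)=\frac1{|Q_0|}\int_{Q_0}\int_0^1\tau^{q-1}\,\iota_{x-y}\,\alpha\big(\tau x+(1-\tau)y\big)\,d\tau\,dy .$$

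The supremum bound is clear. For the $L^2$ bound, apply Jensen's inequality and integrate over $x\in Q$. Then change variables in $x$ when $\tau\ge\frac12$, and in $y$ when $\tau\le\frac12$. This gives $\|T\alpha\|_2\le2^m\operatorname{diam}(Q)\,\|\alpha\|_2$.

Now fix $\varepsilon$ with $(2\Lambda)^{m+2}\varepsilon=\min(s,\rho)$, and take the corresponding partition of unity from §4.1. Keep the functions $\psi_i$ whose supports meet $Y$, and let $L$ be the nerve of these supports.

For a $k$-simplex $\sigma$ with $k\le m+1$, choose $x_\sigma\in\bigcap_{i\in\sigma}\operatorname{supp}\psi_i$ and a box $U_\sigma$ with

$$B(x_\sigma,r_k)\subset U_\sigma\subset B(x_\sigma,\Lambda r_k),\qquad r_k=(2\Lambda)^{m+1-k}\varepsilon .$$

All these boxes lie in $Y'$. If $\tau$ is a proper face of $\sigma$, then $d(x_\sigma,x_\tau)<\varepsilon$, so $U_\sigma\subset B(x_\tau,2\Lambda r_k)\subset U_\tau$. Put $U^j_\sigma=U_\sigma$ for all $j$, and let $L_1$ consist of the simplices whose boxes meet $M_1$. This is a scaffold over $Y$.

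The number of vertices of $L$ is bounded in terms of $M$, $R$ and $s$. So only finitely many pairs $(L,L_1)$ occur, up to isomorphism. The coboundary on real cochains of $(L,L_1)$ therefore has a linear right inverse $\delta^{-1}$ on its image, with uniformly bounded norm.

If $\omega\in d\Omega^{p-1}(Y')$, then $Z\omega$ lies in this image by Lemma 1. By (4), (5) and (6), the form $W\delta^{-1}Z\omega+H\omega$ is the required primitive. ∎

### 4.4. Second use: the stars of $K$

Each $\varphi_v$ is $c$-Lipschitz. Comparing volumes shows that a ball of a given radius meets boundedly many simplices of $K$. Put

$$U^j_\sigma=\{x\in M:\ \varphi_v(x)>j/(m+2)^2\ \text{ for all }v\in\sigma\}.$$

Thus $U^0_v$ is the open star of $v$.

**Lemma 3.** *For a suitable partition of unity $(\psi_v)$, these sets and the pair $(K,K_1)$ form a scaffold over $M$.*

*Proof.* Let $\varepsilon=1/(c(m+1)(m+2))$. If $\varphi_v(x)\ge\frac1{m+1}$, then $\varphi_v>\frac1{m+2}$ on the open ball $B(x,\varepsilon)$. So $U^j_\sigma$ contains the $\varepsilon$-ball about the barycentre of $\sigma$. Its diameter is bounded, and the volume bounds follow.

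Every point has some $\varphi_v\ge\frac1{m+1}$. So each support in the $\varepsilon$-partition of §4.1 lies in some $U^m_v$. Assign each function of that partition to one such $v$, and let $\psi_v$ be the sum of those assigned to $v$. This gives (S1) and the support condition in (S2).

For $x\in U^j_\sigma$, the smallest simplex containing $x$ has $\sigma$ as a face. The segment in that simplex from $x$ to the barycentre of $\sigma$ stays in $U^j_\sigma$. It also stays in $M_1$ if $x\in M_1$. Hence $U^j_\sigma$ is contractible, and $U^j_\sigma\cap M_1$ is contractible if $\sigma\in K_1$ and empty otherwise. This completes (S2).

By the ordinary de Rham theorem, a closed form of positive degree in $\Omega^*(U^j_\sigma)$ has a smooth primitive. The pullback of that primitive to $U^j_\sigma\cap M_1$ is closed, so it is a constant or an exact form $d\gamma$. Subtracting the constant, or $d$ of an extension of $\gamma$, gives a primitive in $\Omega^*(U^j_\sigma)$.

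Finally, $U^j_\sigma$ contains the $s$-neighbourhood of $U^{j+1}_\sigma$ for $s=1/(c(m+2)^2)$. So Lemma 2 gives (S3). ∎

From now on, $W$, $Z$ and $H$ refer to this scaffold. The map $W:\ell^2\to L^2$ is bounded. Squaring and summing (6) gives

$$\|Z\omega\|_{\ell^2}+\|H\omega\|_2\le C\|\omega\|_2$$

for closed $\omega\in\Omega^p(M)\cap L^2$. It also shows that the staircase defining $Z\omega$ is square integrable. Square brackets will denote classes in $H^p_{(2)}(K,K_1)$.

**Proof of Theorem B(a).** By (4) and (3), $W\delta b=dWb\in\mathcal E^p$ for every $\ell^2$-cochain $b$ of $(K,K_1)$. So $PW$ induces a bounded map $H^p_{(2)}(K,K_1)\to\mathcal H^p$. By (5) and (3),

$$PW[Zh]=h\qquad(h\in\mathcal H^p).$$

It remains to show that $h\mapsto[Zh]$ is onto.

Lemma 1 gives $[Zd\beta]=0$ for $\beta\in\Omega_c^{p-1}$. Since $Z$ is $L^2$-bounded, (1) implies that $[Z\omega]=[ZP\omega]$ for every closed $\omega\in\Omega^p(M)\cap L^2$. By Lemma 1 again, it suffices to show that each $\ell^2$-cocycle $z$ is the end of a square integrable staircase for such an $\omega$.

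We build the staircase backwards. On cochains of level $0$, the usual contraction $(\kappa\alpha)(\sigma)=\sum_w\psi_w\,\alpha(w,\sigma)$ satisfies $\delta\kappa+\kappa\delta=1$ in positive cochain degrees. Put

$$\omega_p=z,\qquad \eta_k=-\kappa\omega_{k+1},\qquad \omega_k=d'\eta_k\qquad(k=p-1,\dots,0).$$

Inductively, $-\delta\eta_k=\omega_{k+1}$ and $\delta\omega_k=d'\omega_{k+1}=0$. So $\omega_0$ glues to a closed form $\omega\in\Omega^p(M)$, and $(\eta_k)$ is a staircase for $\omega$ with end $z$. Since

$$\omega_k(\sigma)=\pm\sum_wd\psi_w\wedge\omega_{k+1}(w,\sigma),$$

both $\omega$ and the staircase are square integrable. ∎

### 4.5. The isomorphism is integration

Put $N(\omega)^2=\sum_v\sup_{U^0_v}|\omega|^2$.

**Lemma 4.** *Every $h\in\mathcal H^p$ satisfies $N(h)\le C\|h\|_2$.*

*Proof.* Bounded geometry gives Boch$(a)$ everywhere, for some $a$. Let $u=(|h|^2+\epsilon)^{1/2}$ with $\epsilon>0$. From (2) and $|du|\le|\nabla h|$ we get

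$$\operatorname{div}\nabla u\ge-au,\qquad \partial_\nu u\ge-au .$$

Work in the box $Q_x$ of fixed size about $x$. If it misses the boundary, put $w=u$. Otherwise put $w=e^{at}u$, so that

$$\operatorname{div}\nabla w-2a\,\partial_tw+Cw\ge0,\qquad \partial_tw\ge0\ \text{ at }t=0.$$

The sign of $\partial_tw$ makes the even reflection of $w$ a weak subsolution of the reflected equation.

In both cases we have a nonnegative weak subsolution, on a Euclidean ball of fixed radius about $x$, of a uniformly elliptic scalar equation in divergence form with uniformly bounded coefficients. Such a function is bounded on the half-size ball by a uniform constant times its $L^2$ norm [GT, Theorem 8.17]. Letting $\epsilon\to0$ gives

$$|h(x)|\le C\|h\|_{L^2(Q_x)} .$$

(For $m=1$ this is immediate, since $|h|$ is locally constant.) Neighbourhoods of the stars of a fixed radius have bounded overlap, so the lemma follows by summation. ∎

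**Proof of Theorem B(b).** First, $AWz=z$ for every real cochain $z$ of $K$, relative or not [Wh]. This is clear in degree $0$. On a simplex $\sigma$ of positive dimension, only the $\psi_v$ with $v\in\sigma$ are nonzero, so $AWz(\sigma)$ depends only on $z(\sigma)$. We may therefore assume that $z=\delta b$. Then Stokes' theorem and induction give $AW\delta b=\delta AWb=\delta b$.

Now apply $A$ to (5):

$$Ah=Zh+\delta(AHh).$$

The bound on the volumes of the simplices gives $\|A\eta\|_{\ell^2}\le CN(\eta)$ for every form $\eta$. Estimate (6) in the supremum norm gives $N(Hh)\le CN(h)$, which is finite by Lemma 4. So $Ah$ and $AHh$ are $\ell^2$-cochains of $(K,K_1)$, and $[Ah]=[Zh]$. ∎

## 5. Remarks on the original statements

This section is not used in the proofs.

**Theorem A.** Noncompactness is tacit in [S] and is used in its proof. Without it, a flat torus is a counterexample.

The interior and boundary curvature conditions must hold on the same set $X$, as they do in [S, Theorem 1.2] and in Schick's proof. For example, the universal cover of a pair of pants has nonzero first L²-Betti number. Yet it carries a metric, bilipschitz to a lifted one, that is flat on one family of arbitrarily large balls and has geodesic boundary on another.

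**Theorem B: $g$-boundedness alone does not make $Ah$ square summable.** Let $M=\mathbb H^2\times S^1$, with disc coordinates $x,y$ on $\mathbb H^2$. Put $\beta=x\,d\theta$. Then $h=d\beta$ is nowhere zero, square integrable and harmonic, since $*h=\pm dy$.

Lift a triangulation $K$ from a compact quotient, so that $Ah\in\ell^2$. Identify $M$ with $|K|$, where $|\cdot|$ below is the Euclidean norm of barycentric coordinates. Choose infinitely many edges $e$ with disjoint closed stars. Let $o_e$ be the midpoint of $e$, and put $V_e=\{z:|z-o_e|<\frac18\}$.

First we coil each edge. Inside $V_e$, take smooth coordinates $\xi$ about $o_e$ in which $e$ is the vertical axis and $h$ is nonzero on horizontal planes. For a bump function $\chi$ with $\chi(o_e)>0$ and $|d\chi|<1$, the map

$$G(\xi)=\xi+\chi(\xi)\,(\cos n\xi_3,\ \sin n\xi_3,\ 0)$$

is a diffeomorphism. As $n\to\infty$, the quantity $\frac{2\pi}n\int_{G(e)}\beta$ tends to the integral over $\xi_3$ of the flux of $h$ through the horizontal disc of radius $\chi(0,0,\xi_3)$. This limit is nonzero. So we can choose $n=n_e$ with $\big|\int_{G(e)}\beta-\int_e\beta\big|\ge1$. Together these maps define a diffeomorphism $G$ of $M$.

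Next we repair the barycentric coordinates. Near $o_e$ put

$$S(z)=o_e+\lambda_e(|z-o_e|)\,(z-o_e),$$

and let $S$ be the identity elsewhere. Here $\lambda_e$ is smooth with $0\le\lambda_e'\le10$. It equals a small constant $\mu_e>0$ on $[0,\frac18]$, and equals $1$ on $[\frac14,\infty)$. Then $S$ is a $4$-Lipschitz diffeomorphism of each simplex onto itself.

The smooth triangulation $G\circ S^{-1}$ has simplices $G(\sigma)$ and barycentric coordinates $\varphi_v\circ S\circ G^{-1}$. Their gradients are uniformly bounded once each $\mu_e$ is small enough. The simplices are unchanged outside the sets $V_e$, so the volume and diameter conditions persist. The new triangulation is therefore $g$-bounded.

However, by Stokes' theorem the integral of $h$ over each triangle containing a chosen edge has changed by at least $1$. So for the new triangulation $Ah\notin\ell^2$.
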